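\documentclass[12pt]{article}

\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PS}{\mathcal{PS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{On the bent functions associated with almost bent functions and the Maiorana--McFarland class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The difference table of an almost bent (AB) function $F$ on $\F_{2^n}$ defines a bent function $\gamma_F$ in $2n$ variables (Carlet, Charpin, Zinoviev 1998). For quadratic $F$ it lies in the completed Maiorana--McFarland class $\M^\#$. For the Kasami, Welch and Niho functions it is known to lie outside $\M^\#$ when $n=7$ and $n=9$ (Budaghyan, Carlet, Helleseth 2011). We settle the membership problem for these families in all dimensions. First we prove that for an arbitrary AB function, $\gamma_F\in\M^\#$ if and only if $F$ is CCZ-equivalent to a crooked function. We deduce that among all AB power functions, known or not, only the Gold functions and their inverses have $\gamma_F\in\M^\#$. We then show that if $n>7$, and on no subfield of prime degree the power function is a Gold function or the inverse of one, then $\gamma_F$ and its dual have the smallest possible linearity index $1$. In particular, for prime $n\ge 11$ the linearity index for an AB power function is either $n$ or $1$.
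\end{abstract}

\section{Introduction}

Let $f$ be a Boolean function on a vector space of dimension $2n$ over $\F_2$ with inner product $\langle\,,\rangle$. Then $f$ is {\it bent} if
\[ \sum_{z}(-1)^{f(z)+\langle u,z\rangle}=2^n(-1)^{f^*(u)}\quad\mbox{for all } u, \]
for some Boolean function $f^*$, the {\it dual} of $f$. The {\it Maiorana--McFarland class} $\M$ consists of the bent functions $x\cdot\pi(y)+h(y)$ on $\F_2^n\times\F_2^n$, where $\pi$ is a permutation. For a class $\mathcal{K}$ of bent functions, the {\it completed class} $\mathcal{K}^\#$ is its closure under affine changes of variables and the addition of affine functions. The class $\M^\#$ is closed under taking duals.

We write $D_af(z)=f(z+a)+f(z)$. Following \cite{pp}, a subspace $U$ is an {\it $\M$-subspace} of $f$ if $D_aD_bf=0$ for all $a,b\in U$, i.e., if $f$ is affine on every coset of $U$. It suffices to check this for $a,b$ in a basis of $U$. The largest dimension of an $\M$-subspace is the {\it linearity index} of $f$. For a bent function it lies between $1$ and $n$, and by Dillon's criterion \cite{dillon} it equals $n$ if and only if $f\in\M^\#$. Bent functions with linearity index $1$ are called {\it $\ell$-optimal}. Examples come from bent monomials, see \cite{cc}, and from the constructions in \cite{kppz}.

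Throughout, $n\ge 3$ is odd, $q=2^n$, and $\Tr$ is the absolute trace of $\F_q$. For a function $F$ on $\F_q$ we put
\[ \W_F(u,v)=\sum_{x\in\F_q}(-1)^{\Tr(ux+vF(x))},\qquad \delta_F(a,b)=|\{x\in\F_q : D_aF(x)=b\}|. \]
The function $F$ is {\it almost perfect nonlinear} (APN) if $\delta_F(a,b)\in\{0,2\}$ whenever $a\ne0$. Equivalently, its graph is a {\it Sidon set}: different $2$-subsets have different sums. It is {\it almost bent} (AB) if $\W_F(u,v)\in\{0,\pm2^{(n+1)/2}\}$ for all $(u,v)\ne(0,0)$. It is {\it crooked} if the image of $D_aF$ is an affine hyperplane for every $a\ne 0$, see \cite{bf,kyu}. Every AB function is APN, and every quadratic APN function is crooked. Two functions are {\it CCZ-equivalent} if an affine permutation of $\F_q^2$ maps the graph of one onto the graph of the other.

Define $\gamma_F:\F_q^2\rightarrow\F_2$ by $\gamma_F(a,b)=1$ if and only if $a\ne0$ and $\delta_F(a,b)\ne0$. Thus $\gamma_F$ is the indicator of the set of sums of two distinct points of the graph of $F$.

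\begin{fact}\label{ccz}\cite{ccz}
A function $F$ on $\F_q$ is AB if and only if $\gamma_F$ is bent. In this case $\gamma_F^*(u,v)=1$ if and only if $(u,v)\ne(0,0)$ and $\W_F(u,v)\neq0$.
\end{fact}

This raises the question whether the bent functions $\gamma_F$ are new, and in the first place whether they lie outside $\M^\#$. It is well known that $\gamma_F\in\M^\#$ for quadratic $F$. The other known infinite families of AB functions are, up to CCZ-equivalence, the Kasami, Welch and Niho power functions. Their functions $\gamma_F$ were studied by Budaghyan, Carlet and Helleseth \cite{bch}. The recent survey \cite[Section 3.2]{survey} records the following state of the problem.

\begin{fact}\label{small}\cite{bch}
For $n=7$ and $n=9$, the bent functions $\gamma_F$ of the (non-quadratic) Kasami, Welch and Niho functions are neither in $\M^\#$ nor in the completed class $\PS_{ap}^\#$.
\end{fact}

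To our knowledge, $\gamma_F\notin\M^\#$ has not been proved for any infinite family of AB functions.

For an integer $v\not\equiv0\pmod{q-1}$, let $\wt(v)$ be the binary weight of its least positive residue modulo $q-1$. An AB power function $x^d$ is a permutation, see \cite{book}, and its inverse $x^{d^{-1}}$ is AB as well. We say that $x^d$ is {\it of Gold type} if $\wt(d)=2$ or $\wt(d^{-1})=2$. We will use two results on power functions. The first rests on McEliece's divisibility theorem.

\begin{fact}\label{mce}\cite{ccd}
Let $\gcd(d,q-1)=1$. Then $x^d$ is AB on $\F_q$ if and only if it is APN and
\[ \wt(dv)\le \wt(v)+\frac{n-1}{2}\qquad\mbox{for all } 1\le v\le q-2. \]
\end{fact}

\begin{fact}\label{kyu}\cite{kyu}
If $x^d$ is crooked on $\F_q$, then $\wt(d)=2$.
\end{fact}

In Section \ref{sec2} we characterize the AB functions with $\gamma_F\in\M^\#$. In Section \ref{sec3} we determine the power functions among them, and we show that under a condition on subfields, $\gamma_F$ and $\gamma_F^*$ are even $\ell$-optimal. Neither result depends on a list of AB exponents. In Section \ref{sec4} we apply this to the Kasami, Welch and Niho functions, and in particular extend Fact \ref{small} to every odd $n\ge7$.

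\section{AB functions with $\gamma_F$ in the completed Maiorana--McFarland class}
\label{sec2}

In this section $F$ is an arbitrary AB function on $\F_q$, $A$ is its graph, $\gamma=\gamma_F$, and $\Gamma$ is the support of $\gamma$. We call an $n$-dimensional $\M$-subspace of $\gamma$ {\it null} if $\gamma$ vanishes on it. The main step is to replace a given $n$-dimensional $\M$-subspace by a null one.

\begin{proposition}\label{null}
If $\gamma\in\M^\#$, then $\gamma$ has a null $\M$-subspace.
\end{proposition}
\begin{proof}
Let $U$ be an $n$-dimensional $\M$-subspace, and let $V$ be a complement of $U$ in $\F_q^2$. For $e\in V$ and $u\in U$ we have
\[ \gamma(e+u)=\gamma(e)+\eta_e(u) \]
with a linear form $\eta_e$ on $U$. Every linear form on $U$ occurs among the $\eta_e$, as otherwise $\gamma$ would have a vanishing Walsh coefficient. Hence each occurs exactly once. Since $\gamma(0)=0$, the restriction of $\gamma$ to $U$ is $\lambda:=\eta_0$. We may suppose that $\lambda\neq0$. Let $w\in V\setminus\{0\}$ be the element with $\eta_w=0$, and let $\Lambda=\{u\in U:\lambda(u)=1\}$. Note that $\Lambda$ spans $U$.

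No coset of $U$ contains three points of $A$, because their three pairwise sums would lie in $\Lambda$ and add up to $0$. As $A$ is a Sidon set, exactly $|\Lambda|=q/2$ of its $2$-subsets lie in a coset of $U$. These subsets are disjoint, hence they cover $A$. Consequently the set
\[ B=\{\xi\in V:(\xi+U)\cap A\neq\emptyset\} \]
has $q/2$ elements, and for $\xi\in B$ the coset $\xi+U$ contains exactly two points of $A$. Denoting their sum by $\varphi(\xi)$, we obtain a bijection $\varphi:B\rightarrow\Lambda$.

For nonzero $e\in V$ put $B_e=B\cap(B+e)$. Every pair $\{\xi,\xi+e\}\subseteq B$ contributes four elements to $\Gamma\cap(e+U)$, and by the Sidon property all these elements are distinct. Therefore
\begin{equation}\label{count}
|\Gamma\cap(e+U)|=2|B_e|.
\end{equation}
If $\xi\in B_e$, then two of its four elements differ by $\varphi(\xi)$, so that $\eta_e(\varphi(\xi))=0$.

Let $e\notin\{0,w\}$, i.e., $\eta_e\notin\{\lambda,0\}$. Then $\gamma$ is balanced on $e+U$, and \eqref{count} gives $|B_e|=q/4$. On the other hand, $\eta_e$ has exactly $q/4$ zeros in $\Lambda$. We infer that
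\begin{equation}\label{exact}
\varphi(B_e)=\{u\in\Lambda:\eta_e(u)=0\}\qquad\mbox{for all } e\notin\{0,w\}.
\end{equation}
In particular $B_e$ determines $\eta_e$, and hence $e$.

On $w+U$ the function $\gamma$ is constant. If it were $1$ there, then $B+w=B$ by \eqref{count}. This would give $B_{e+w}=B_e$ for all $e\notin\{0,w\}$, which we have just excluded. Hence $\gamma$ vanishes on $w+U$, and $B+w=V\setminus B$. For $e\notin\{0,w\}$ it follows that $B_{e+w}=B\setminus B_e$, and \eqref{exact} yields
\begin{equation}\label{shift}
\eta_{e+w}=\eta_e+\lambda .
\end{equation}
By the definition of $w$, Equation \eqref{shift} also holds for $e\in\{0,w\}$.

Now let $U'=\ker\lambda\oplus\langle w\rangle$. For $k\in\ker\lambda$ we have $D_k\gamma(e+u)=\eta_e(k)$. This function is invariant under translation by elements of $U$, and by \eqref{shift} also under translation by $w$. Thus $U'$ is an $n$-dimensional $\M$-subspace. It is null, since $\gamma$ vanishes on $\ker\lambda$ and on $w+U$.
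\end{proof}

\begin{theorem}\label{general}
Let $F$ be an AB function on $\F_{2^n}$. Then $\gamma_F\in\M^\#$ if and only if $F$ is CCZ-equivalent to a crooked function.
\end{theorem}
\begin{proof}
If an affine permutation with linear part $L$ maps the graph of $F$ onto the graph of $G$, then $\gamma_F=\gamma_G\circ L$. Moreover, an APN function $G$ is crooked if and only if $b\mapsto\gamma_G(a,b)$ is affine for every $a$, i.e., if and only if $\{0\}\times\F_q$ is an $\M$-subspace of $\gamma_G$. This shows that the condition is sufficient.

Conversely, let $\gamma_F\in\M^\#$, and let $U$ be a null $\M$-subspace. No two points of $A$ lie in the same coset of $U$, hence $A$ meets every coset exactly once. If $L$ is a linear permutation with $L(U)=\{0\}\times\F_q$, then $L(A)$ is the graph of an APN function $G$, and $\{0\}\times\F_q$ is an $\M$-subspace of $\gamma_G$. Thus $G$ is crooked.
\end{proof}

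For the next section we need that two null $\M$-subspaces are close to each other. This follows from the usual rank bound for point sets on which a quadratic form is constant on differences.

\begin{lemma}\label{close}
If $U$ and $U'$ are null $\M$-subspaces of $\gamma$, then $\dim(U\cap U')\ge n-3$.
\end{lemma}
\begin{proof}
Let $\dim(U\cap U')=n-r$, and put $\beta(u,u')=\gamma(u+u')$ for $u\in U$, $u'\in U'$. The function $\beta$ is affine in each argument, and it vanishes if one argument is $0$. Hence it is bilinear. It vanishes for $u\in U\cap U'$, so its rank is at most $r$.

As $A$ meets every coset of $U$ once, it has $2^r$ points $z_i=u_i+u_i'$ in $U+U'$. The matrix over $\F_2$ with entries
\[ 1+\gamma(z_i+z_j)=\bigl(1+\beta(u_i,u_i')\bigr)+\beta(u_j,u_j')+\beta(u_i,u_j')+\beta(u_j,u_i') \]
is the identity matrix of size $2^r$. The four summands give matrices of rank at most $1,1,r$ and $r$. Hence $2^r\le 2r+2$, i.e., $r\le3$.
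\end{proof}

\section{$\M$-subspaces of $\gamma_F$ for power functions}
\label{sec3}

From now on $F(x)=x^d$ is AB on $\F_q$. We put $X=\F_q\times\{0\}$ and $Y=\{0\}\times\F_q$, and for $t\in\F_q^*$ we consider the $\F_2$-linear permutation
\[ \tau_t(x,y)=(tx,t^dy). \]
Substituting $x\mapsto tx$ in the definitions shows that $\delta_F$ and $\W_F$ are invariant under all $\tau_t$. Hence so are $\gamma_F$ and $\gamma_F^*$. Since $F$ is a permutation, $\gamma_F$ and $\gamma_F^*$ vanish on $X$ and on $Y$.

We note that for $n=3$ and $n=5$ every AB power function is of Gold type. Indeed, Fact \ref{mce} with $v=1$ gives
\begin{equation}\label{deg}
2\le\wt(d)\le (n+1)/2 .
\end{equation}
This settles $n=3$. For $n=5$, the exponents of weight $3$ are the cyclic shifts of $7$ and $11$, and $7\cdot5\equiv4$, $11\cdot3\equiv2\pmod{31}$.

\begin{theorem}\label{power}
Let $F(x)=x^d$ be AB on $\F_{2^n}$. Then $\gamma_F\in\M^\#$ if and only if $F$ is of Gold type.
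\end{theorem}
\begin{proof}
A function of Gold type is CCZ-equivalent to a quadratic function, so that Theorem \ref{general} applies. For the converse we may assume that $n\ge7$. By Proposition \ref{null}, $\gamma_F$ has a null $\M$-subspace $U$. All subspaces $\tau_t(U)$ are null $\M$-subspaces as well, hence $|U\cap\tau_t(U)|\ge q/8$ by Lemma \ref{close}.

The group of the maps $\tau_t$ acts freely on the nonzero vectors. Its orbits $O$ are $X\setminus\{0\}$, $Y\setminus\{0\}$, and the sets $\{(x,cx^d):x\ne0\}$, $c\in\F_q^*$. Counting the pairs $(t,z)$ with $z\neq0$ and $z,\tau_t(z)\in U$, we get
\[ \sum_O|U\cap O|^2=\sum_{t\in\F_q^*}\bigl(|U\cap\tau_t(U)|-1\bigr)>(q-1)\Bigl(\frac q8-1\Bigr), \]
where the inequality is strict because of the term $t=1$. Since $\sum_O|U\cap O|=q-1$, some orbit satisfies $|U\cap O|\ge q/8$.

Suppose that this orbit is of the third kind. Then $O\cup\{0\}$ is a Sidon set, and $U$ contains $\binom{q/8+1}{2}>q^2/128\ge q$ distinct sums, which is impossible. Replacing $F$ by its inverse interchanges $X$ and $Y$. Hence we may assume that the space $K=\{b:(0,b)\in U\}$ has dimension at least $n-3>n/2$.

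Let $b,b'\in\F_q^*$. Then $K\cap(b/b')K\ne\{0\}$, so there are nonzero $k,k'\in K$ with $k/k'=b/b'$. If $t^d=b/k$, then $(0,b)$ and $(0,b')$ both lie in $\tau_t(U)$, and therefore $D_{(0,b)}D_{(0,b')}\gamma_F=0$. Thus $Y$ is an $\M$-subspace, i.e., $F$ is crooked. By Fact \ref{kyu} we have $\wt(d)=2$.
\end{proof}

We now turn to $\M$-subspaces of dimension $2$. For a divisor $s>1$ of $n$, let $F_s$ denote the restriction of $F$ to $\F_{2^s}$. The first assertion of the next lemma is known, see \cite{ccd}.

\begin{lemma}\label{sub}
The function $F_s$ is AB on $\F_{2^s}$, and $\gamma_{F_s}$ and $\gamma_{F_s}^*$ are the restrictions of $\gamma_F$ and $\gamma_F^*$ to $\F_{2^s}^2$.
\end{lemma}
\begin{proof}
By induction we may assume that $p=n/s$ is an odd prime. Clearly $F_s$ is APN. Multiplication by $(q-1)/(2^s-1)$ repeats a binary word of length $s$ exactly $p$ times. Hence Fact \ref{mce} for $F$ gives $\wt(dv)-\wt(v)\le (n-1)/(2p)<s/2$ for the weights modulo $2^s-1$. By the same fact, $F_s$ is AB.

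Let $a,b\in\F_{2^s}$. The orbits of the Galois group of $\F_q$ over $\F_{2^s}$ outside $\F_{2^s}$ have length $p$, and $\Tr$ restricts to the absolute trace of $\F_{2^s}$. Therefore
\[ \delta_F(a,b)\equiv\delta_{F_s}(a,b),\qquad \W_F(a,b)\equiv\W_{F_s}(a,b)\pmod p. \]
Each of these four integers is zero or, up to sign, a power of $2$. So in each congruence the two sides vanish simultaneously, and the claim follows with Fact \ref{ccz}.
\end{proof}

The following two lemmas restrict the relations between $d$ and few powers of $2$.

\begin{lemma}\label{run}
Let $n$ be a prime, and suppose that $d(2^\beta-1)\equiv2^k(2^\alpha-1)\pmod{q-1}$ for some $k,\alpha,\beta\in\Z_n$ with $\beta\neq0$. Then $F$ is of Gold type.
\end{lemma}
\begin{proof}
Put $\theta=2^\beta$. Then $\theta-1$ is a unit modulo $q-1$, hence $\alpha\ne0$. Writing $\alpha=h\beta$ with $1\le h\le n-1$, we obtain
\[ d\equiv2^k(1+\theta+\cdots+\theta^{h-1}). \]
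The residues $1,\theta,\ldots,\theta^{n-1}$ are the $n$ distinct powers of $2$. Thus $h=\wt(d)\ge2$. Let $l=\lfloor(n-1)/h\rfloor$ and $v=\sum_{i=0}^{l-1}\theta^{hi}$. Then $\wt(v)=l$ and $\wt(dv)=lh$. By Fact \ref{mce}, and since $h$ does not divide $n$, we have
\[ 2l(h-1)\le n-1\le(l+1)h-2 . \]
This implies $(l-1)(h-2)\le0$. If $h=2$ we are done. Otherwise $l=1$ and $2h=n+1$. Then $\rho=2^\alpha$ satisfies $\rho^2\equiv\theta$, and cancelling the unit $\rho-1$ in the hypothesis gives $d(\rho+1)\equiv2^k$. Hence $\wt(d^{-1})=2$.
\end{proof}

\begin{lemma}\label{bit}
If $3\le\wt(c)\le n-2$, then there is at most one $i\in\Z_n$ with $\wt(c+2^i)=2$.
\end{lemma}
\begin{proof}
Let $l\ge0$ be the number of consecutive ones in the cyclic binary expansion of $c$, counted upwards from position $i$. Then $\wt(c+2^i)=\wt(c)-l+1$, so we need $l=\wt(c)-1$. Two such positions would belong to different runs of ones. This would give $2(\wt(c)-1)\le\wt(c)$, a contradiction.
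\end{proof}

Next we compare coefficients in second-order derivatives. For monomial Boolean functions this is a common way to exclude $\M$-subspaces, see for instance \cite{cc,sg}. Here we do not know the monomials of $\gamma_F$, and we use only the invariance under the maps $\tau_t$.

We call the $2n$ additive functions $x_i=x^{2^i}$ and $y_j=y^{2^j}$, $i,j\in\Z_n$, the {\it variables}. For $I,J\subseteq\Z_n$ let $x_I=\prod_{i\in I}x_i$, $y_J=\prod_{j\in J}y_j$ and $[I]=\sum_{i\in I}2^i$. Every function $f:\F_q^2\rightarrow\F_q$ has a unique representation
\begin{equation}\label{rep}
f=\sum_{I,J\subseteq\Z_n}c_{I,J}\,x_Iy_J,\qquad c_{I,J}\in\F_q .
\end{equation}
The monomial $x_Iy_J$ has {\it degree} $|I|+|J|$, and we call $[I]+d[J] \bmod (q-1)$ its {\it type}.

\begin{lemma}\label{mono}
Let $f=\gamma_F$ or $f=\gamma_F^*$.
\begin{itemize}
\item[(i)] Every monomial $x_Iy_J$ of $f$ has type $0$, the sets $I$ and $J$ are nonempty, and $|I|+|J|\ge(n+1)/2$.
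\item[(ii)] Suppose that $D_zD_{z'}f=0$. Let $\xi,\zeta$ be two variables in a monomial of $f$ of maximal degree, such that
\[ \Delta(\xi,\zeta):=\xi(z)\zeta(z')+\xi(z')\zeta(z)\ne0. \]
Then there is a pair $\{\xi',\zeta'\}\neq\{\xi,\zeta\}$ of distinct variables for which $\xi'\zeta'$ and $\xi\zeta$ have the same type.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The type is $0$ because $f\circ\tau_t=f$ for all $t$. The sets $I,J$ are nonempty because $f$ vanishes on $X$ and $Y$. The inequality is trivial for $J=\Z_n$. Otherwise $|I|=\wt(-d[J])=n-\wt(d[J])$, and it follows from Fact \ref{mce}.

(ii) For a monomial $N$, the derivative $D_zD_{z'}N$ has degree at most $\deg N-2$. Its part of that degree is $\sum\Delta(\xi',\zeta')N/(\xi'\zeta')$, the sum being over the pairs of variables in $N$. Let $N_0\xi\zeta$ be the given monomial. As it has maximal degree, the coefficient of $N_0$ in $D_zD_{z'}f$ is
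\[ \sum_{\{\xi',\zeta'\}}\Delta(\xi',\zeta')\,c(N_0\xi'\zeta'), \]
where the sum is over the pairs of variables not in $N_0$, and $c(N)$ is the coefficient of $N$ in $f$. The sum is zero, but its term for $\{\xi,\zeta\}$ is not. Hence $f$ has a second monomial $N_0\xi'\zeta'$, and by (i) both monomials have type $0$.
\end{proof}

We will also use Kneser's theorem, see \cite[Theorem 5.5]{tv}: if $I,J$ are nonempty subsets of a finite abelian group and $H=\{h:h+(J-I)=J-I\}$, then $|J-I|\ge|I|+|J|-|H|$.

\begin{theorem}\label{optimal}
Let $n>7$, and let $F(x)=x^d$ be AB on $\F_{2^n}$. Suppose that there is no prime divisor $s$ of $n$ for which $F_s$ is of Gold type. Then $\gamma_F$ and $\gamma_F^*$ are $\ell$-optimal.
\end{theorem}
\begin{proof}
Let $p$ be the smallest prime divisor of $n$. By Lemma \ref{sub} and the observation before Theorem \ref{power}, we have $p\ge7$. If $d$ or $d^{-1}$ had weight $2$, then $F_p$ would be of Gold type. With \eqref{deg}, both weights therefore lie between $3$ and $n-2$.

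Let $f\in\{\gamma_F,\gamma_F^*\}$, and assume that $D_zD_{z'}f=0$ for two distinct nonzero vectors $z=(a,b)$ and $z'=(a',b')$.

\medskip\noindent
{\it Case 1: $a=a'=0$ or $b=b'=0$.} By symmetry let $a=a'=0$. From \eqref{rep} we get
\[ D_zD_{z'}f=\sum_{I,J}c_{I,J}\,x_I\sum_{\emptyset\ne E\subseteq J}\kappa_E\,y_{J\setminus E},\qquad \kappa_E=b^{[E]}+b'^{[E]}+(b+b')^{[E]}. \]
By Lemma \ref{mono}(i), for each $I$ there is at most one $J$ with $c_{I,J}\ne0$. Hence no cancellation occurs, and for every monomial $x_Iy_J$ of $f$ we have $\kappa_E=0$ for all nonempty $E\subseteq J$.

Put $\mu=b/b'\notin\F_2$ and $\F_2(\mu)=\F_{2^r}$. For $E=\{j,l\}$, the equation $\kappa_E=0$ reads $\mu^{2^j}=\mu^{2^l}$. So all elements of $J$ are congruent modulo $r$, and $\nu=\mu^{2^j}$ does not depend on $j\in J$. For $|E|=3$ the equation would read $\nu^3+1+(\nu+1)^3=\nu^2+\nu=0$, which is false. Thus $|J|\le2$.

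Let $s$ be a prime divisor of $r$. On $\F_{2^s}$, each of these $y_J$ equals $y^{2^j}$ or $y^{2^{j+1}}$, and hence is additive. Therefore $\{0\}\times\F_{2^s}$ is an $\M$-subspace of the restriction of $f$ to $\F_{2^s}^2$. By Lemma \ref{sub}, $\gamma_{F_s}$ or its dual lies in $\M^\#$, and then both do. By Theorem \ref{power}, $F_s$ is of Gold type, a contradiction.

\medskip\noindent
{\it Case 2: $(a,a')\ne(0,0)$ and $(b,b')\ne(0,0)$.} Let $x_Iy_J$ be a monomial of $f$ of maximal degree, and let $i\in I$, $j\in J$. By Lemma \ref{mono}(ii), applied to $x_i$ and $y_j$, one of the following holds, where the congruences are modulo $q-1$:
\begin{itemize}
\item[(a)] $\Delta(x_i,y_j)=0$;
\item[(b)] $2^i+d2^j\equiv2^k+2^l$ with $k\ne l$;
\item[(c)] $2^i+d2^j\equiv d(2^k+2^l)$ with $k\ne l$;
\item[(d)] $2^i+d2^j\equiv2^k+d2^l$ with $(k,l)\ne(i,j)$.
\end{itemize}
We count the values of $j-i$ for which this is possible.

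Condition (a) says that $(a:a')=(b^{2^{j-i}}:b'^{2^{j-i}})$ on the projective line over $\F_q$. If it holds for some $j-i$, then the solutions form a coset of the stabilizer of $(b:b')$ in the Galois group $\Z_n$. This stabilizer is a proper subgroup. Otherwise $(a:a')=(b:b')$ would be one of $(1:0)$, $(0:1)$, $(1:1)$, i.e., $z'=0$, $z=0$ or $z=z'$. So (a) allows at most $n/p$ values.

Conditions (b) and (c) say that $\wt(d+2^{i-j})=2$ and $\wt(d^{-1}+2^{j-i})=2$, respectively. By Lemma \ref{bit}, each allows at most one value.

In (d) we have $l\ne j$ and $k\ne i$, since $d$ is a unit. With $\beta=l-j$ the condition becomes
\begin{equation}\label{four}
d(2^\beta-1)\equiv2^{i-j}-2^{k-j}\equiv 2^{k-j}(2^{i-k}-1).
\end{equation}
If $p$ did not divide $\beta$, then reducing \eqref{four} modulo $2^p-1$ and applying Lemma \ref{run} to $F_p$ would show that $F_p$ is of Gold type. Hence there are at most $n/p-1$ possibilities for $\beta$. The binary expansion of the right hand side of \eqref{four} is a cyclic run of fewer than $n$ ones, which ends at position $i-j-1$. Thus $\beta$ determines $j-i$, and (d) allows at most $n/p-1$ values.

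Altogether $|J-I|\le2n/p+1<n$. The stabilizer $H$ of $J-I$ is therefore a proper subgroup of $\Z_n$, and $|H|\le n/p$. By Lemma \ref{mono}(i) and Kneser's theorem,
\[ \frac{n+1}{2}\le|I|+|J|\le|J-I|+|H|\le\frac{3n}{p}+1\le\frac{3n}{7}+1 . \]
This gives $n\le7$, a contradiction.
\end{proof}

For prime $n$, Theorems \ref{power} and \ref{optimal} leave only the two extreme values for the linearity index.

\begin{corollary}\label{prime}
Let $n\ge11$ be a prime, and let $F$ be an AB power function on $\F_{2^n}$. Then $\gamma_F$ and $\gamma_F^*$ have linearity index $n$ if $F$ is of Gold type, and linearity index $1$ otherwise.
\end{corollary}

\section{The known families and remarks}
\label{sec4}

We apply our results to the following AB exponents, see \cite{book} for references.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Family & $d$ & Condition\\ \hline\hline
Kasami & $2^{2k}-2^k+1$ & $\gcd(k,n)=1$, $k\not\equiv\pm1\pmod n$\\ \hline
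Welch & $2^k+3$ & $2k\equiv-1\pmod n$\\ \hline
Niho & $2^{2k}+2^k-1$ & $4k\equiv-1\pmod n$\\ \hline
\end{tabular}
\end{center}
The excluded Kasami exponents with $k\equiv\pm1$ give quadratic functions.

\begin{lemma}\label{notgold}
For $n\ge7$, none of these power functions is of Gold type.
\end{lemma}
\begin{proof}
Let $n=2t+1$, $t\ge3$, and write $d\equiv[E]$ with $E\subseteq\Z_n$. In the Kasami case, replacing $k$ by $-k$ multiplies $d$ by a power of $2$. So we may take $2\le k\le t$, and $E=\{0\}\cup\{k,\ldots,2k-1\}$. In the Welch case $E=\{0,1,t\}$. In the Niho case $E=\{0,\ldots,t/2-1\}\cup\{t\}$ for even $t$, and $E=\{0,\ldots,t-1\}\cup\{(3t+1)/2\}$ for odd $t$. In all cases $\wt(d)\ge3$.

Suppose that $\wt(d^{-1})=2$. Since $x^{d^{-1}}$ is APN, $d^{-1}$ is a cyclic shift of some $2^i+1$ with $\gcd(i,n)=1$. As $(2^i+1)\sum_{l=0}^t2^{2il}\equiv1$, the set $E$ is then an arithmetic progression with $t+1$ terms, and we can choose its difference $j$ with $1\le j\le t$. In our list, $|E|=t+1$ occurs only for Kasami with $k=t$ and for Niho with odd $t$. In both cases $E$ consists of an interval $R$ of length $t$ and one point not adjacent to $R$. Hence $j\ne1$. Since $|R\setminus(R+j)|=j$, we have $1\ge|E\setminus(E+j)|\ge j-1$, so $j=2$. But a progression with difference $2$ and $t+1$ terms contains only one pair of consecutive residues, whereas $R$ contains $t-1\ge2$ such pairs.
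\end{proof}

Besides $\M$, we consider Dillon's partial spread class $\PS^-$, which contains $\PS_{ap}$, and Carlet's classes $\mathcal{C}$ and $\mathcal{D}$ from \cite{carlet}. The bent functions in $\mathcal{C}$ and $\mathcal{D}$ have the form
\begin{equation}\label{CD}
x\cdot\pi(y)+1_{E_1}(x)1_{E_2}(y)
\end{equation}
with a permutation $\pi$ and subspaces $E_1,E_2$ of $\F_2^n$, where $E_2=\F_2^n$ for $\mathcal{C}$, and $\pi(E_2)=E_1^\perp$ for $\mathcal{D}$.

\begin{corollary}\label{known}
Let $n\ge7$ be odd, and let $F$ be a Kasami, Welch or Niho function on $\F_{2^n}$.
\begin{itemize}
\item[(i)] The bent functions $\gamma_F$ and $\gamma_F^*$ are neither in $\M^\#$ nor in $(\PS^-)^\#$.
\item[(ii)] Suppose that $n>7$ and $\gcd(n,15)=1$, and in the Kasami case that $\gcd(k^2-1,n)=1$. Then $\gamma_F$ and $\gamma_F^*$ are $\ell$-optimal, and they are neither in $\mathcal{C}^\#$ nor in $\mathcal{D}^\#$.
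\end{itemize}
\end{corollary}
\begin{proof}
(i) The claim on $\M^\#$ follows from Theorem \ref{power} and Lemma \ref{notgold}. For $\PS^-$ we recall the standard degree argument, which applies to every AB function. Let $A$ be the graph of $F$ and $m=(n+1)/2$. In coordinates $u_i,z_i\in\{0,1\}$ with respect to dual bases, the Walsh transform is
\[ \sum_{z\in A}\prod_{i=1}^{2n}(1-2u_iz_i). \]
The coefficient of a product of $l$ of the $u_i$ is divisible by $2^l$. Since $\W_F/2^m$ is integer valued, it has integer coefficients, and those with $l>m$ are even. By Fact \ref{ccz}, $\gamma_F^*\equiv\W_F/2^m\pmod 2$, hence $\deg\gamma_F^*\le m<n$. A bent function in $2n$ variables has degree $n$ if and only if its dual has, and all functions in $\PS^-$ have degree $n$, see \cite{dillon,book}. This proves (i).

(ii) For every prime $s$ dividing $n$ we have $s\ge7$, and the condition on $k$ in the table also holds modulo $s$. By Lemma \ref{notgold}, $F_s$ is not of Gold type, and Theorem \ref{optimal} applies.

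Let $g$ be a function as in \eqref{CD}. If $E_1$ contains some $a\ne0$, then $D_{(a,0)}g=a\cdot\pi(y)$ does not depend on $x$, so $g$ is not $\ell$-optimal. If $E_1=\{0\}$, then $E_2=\F_2^n$ and $g$ has degree $n$. In both cases $g$ is not equivalent to $\gamma_F$ or $\gamma_F^*$.
\end{proof}

Our results leave two natural questions open. If $F$ is not of Gold type but one of its restrictions $F_s$ is, which always happens when $3$ or $5$ divides $n$, then we only know that the linearity index of $\gamma_F$ is smaller than $n$. \\[.3em]
{\it Question 1:} Is $\gamma_F$ $\ell$-optimal for every AB power function which is not of Gold type, at least for large $n$? \\[.3em]
The degree argument in Corollary \ref{known} does not apply to the second partial spread class $\PS^+$. \\[.3em]
{\it Question 2:} Is there an AB function $F$ for which $\gamma_F$ lies in $(\PS^+)^\#$? \\[.3em]
Finally, no crooked function of degree larger than $2$ is known. If none exists in odd dimension, then by Theorem \ref{general} the condition $\gamma_F\in\M^\#$ characterizes the AB functions which are CCZ-equivalent to a quadratic function.

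\begin{thebibliography}{99}

\bibitem{bf} T. D. Bending, D. Fon-Der-Flaass, Crooked functions, bent functions, and distance regular graphs. Electron. J. Combin. 5 (1998), R34.

\bibitem{bch} L. Budaghyan, C. Carlet, T. Helleseth, On bent functions associated to AB functions. In: Proc. IEEE Information Theory Workshop 2011, 150--154.

\bibitem{cc} A. Canteaut, P. Charpin, Decomposing bent functions. IEEE Trans. Inform. Theory 49 (2003), 2004--2019.

\bibitem{ccd} A. Canteaut, P. Charpin, H. Dobbertin, Weight divisibility of cyclic codes, highly nonlinear functions on $\F_{2^m}$, and crosscorrelation of maximum-length sequences. SIAM J. Discrete Math. 13 (2000), 105--138.

\bibitem{carlet} C. Carlet, Two new classes of bent functions. In: EUROCRYPT '93, Lecture Notes in Comput. Sci. 765, Springer, 1994, 77--101.

\bibitem{book} C. Carlet, Boolean Functions for Cryptography and Coding Theory. Cambridge University Press, 2021.

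\bibitem{ccz} C. Carlet, P. Charpin, V. Zinoviev, Codes, bent functions and permutations suitable for DES-like cryptosystems. Des. Codes Cryptogr. 15 (1998), 125--156.

\bibitem{dillon} J. F. Dillon, Elementary Hadamard difference sets. Ph.D. thesis, University of Maryland, 1974.

\bibitem{kppz} S. Kudin, E. Pasalic, A. Polujan, F. Zhang, Permutations satisfying $(P_1)$ and $(P_2)$ properties and $\ell$-optimal bent functions. arXiv:2508.14277.

\bibitem{kyu} G. M. Kyureghyan, Crooked maps in $\F_{2^n}$. Finite Fields Appl. 13 (2007), 713--726.

\bibitem{survey} E. Pasalic, A. Polujan, F. Zhang, S. Kudin, Bent functions and the completed Maiorana-McFarland class. arXiv:2608.21461.

\bibitem{pp} A. Polujan, A. Pott, Cubic bent functions outside the completed Maiorana-McFarland class. Des. Codes Cryptogr. 88 (2020), 1701--1722.

\bibitem{sg} D. Sharma, S. Gangopadhyay, On Kasami bent functions. Cryptology ePrint Archive, Paper 2008/426.

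\bibitem{tv} T. Tao, V. Vu, Additive Combinatorics. Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
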